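# When colimits are biproducts: duality criteria without a zero object and over finite groupoids

Claude

*Autonomous unpublished manuscript*

**Abstract.** Garner and Schäppi proved that a monoidal category with compatible finite coproducts has biproducts exactly when $0$ and $I+I$ have right duals. We strengthen this in two directions. First, we remove every hypothesis on the initial object and determine exactly what a dual of $I+I$, or of any larger copower of $I$, means on its own. Second, in stable ∞-categories we extend the criterion from finite sets to finite groupoids: all norm maps for finite groups are invertible exactly when the objects $I[BC_p]$ have right duals. We then show that the criterion fails for 2-groupoids. The counterexample also disproves the bootstrap conjecture of Carmeli, Schlank and Yanovski.

## 1. Introduction

For an object $X$ and a set or space $A$, let $X[A]$ and $X^A$ be the colimit and limit of the constant $A$-indexed diagram at $X$. Put $T_AX=X[A]$.

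As in [GS], a *right dual* of an object $P$ in a monoidal category or ∞-category is an object $D$ with a map $I\to D\otimes P$ inducing equivalences
$$\operatorname{Map}(X\otimes D,Y)\simeq\operatorname{Map}(X,Y\otimes P)\qquad\text{for all }X,Y.$$

### Previous results

Houston [H] proved that finite coproducts in a compact closed category are biproducts. Garner and Schäppi generalised this as follows. Here *semiadditive* means enriched in commutative monoids.

> **Theorem [GS].** Let $\mathcal C$ be a monoidal category with an initial object $0$ and a coproduct $I+I$, both preserved by every $X\otimes-$. Then $\mathcal C$ is semiadditive if and only if $0$ and $I+I$ have right duals.

Zekić [Z] gave a slight generalisation and an analogue for infinite biproducts. Campion [Cam] applied Houston's theorem to ∞-categories with finite colimits. Karvonen [K] developed biproducts in categories that need not be pointed.

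Hopkins and Lurie [HL] introduced the higher analogue of having biproducts. An ∞-category is *$m$-semiadditive* if limits and colimits over $m$-truncated π-finite spaces exist and the canonical norm maps between them are invertible. For a stable ∞-category, 1-semiadditivity says that the norm $Y_{hG}\to Y^{hG}$ is invertible for every action of a finite group $G$.

In the presentably symmetric monoidal case, 1-semiadditivity implies that $I[BG]$ is dualisable. The known converses assume more than dualisability. They require either that the particular pairing on $I[BG]$ given by the norm be perfect, or that $(-)^{hG}$ preserve colimits of arbitrary $G$-objects ([HL, §§4.3, 5.1], [CSY1, §3.3]).

The *bootstrap conjecture* [CSY1, Conjecture 1.1.5] asserts that every stable, $p$-local, presentable, 1-semiadditive ∞-category is $m$-semiadditive for all $m$. It is proved in [CSY2] under a boundedness assumption on height.

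### New results

A category has *local zeros* if every **nonempty** hom-set has a chosen element $0$, and any composite with a $0$ is again $0$. It is *locally semiadditive* if every nonempty hom-set is a commutative monoid, and composition preserves $+$ and $0$ in each variable.

Suppose $\mathcal C$ has local zeros, and let $(j_s\colon X_s\to P)$ be a coproduct with all $\mathcal C(X_s,X_t)$ nonempty. Define $\rho_t\colon P\to X_t$ by $\rho_tj_t=1$ and $\rho_tj_s=0$ for $s\ne t$. The coproduct is a *biproduct* if $(\rho_t)$ is a product cone.

**Theorem A.** *Let $S$ be a set with at least two elements, and let $\mathcal C$ be a category with all copowers $X[S]$. The following are equivalent:*

1. *$T_S$ has a left adjoint.*
2. *$\mathcal C$ has local zeros and every $X[S]$ is a biproduct.*

*If $\mathcal C$ is monoidal and every $X\otimes-$ preserves the coproduct $I[S]$, they are also equivalent to:*

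3. *$I[S]$ has a right dual.*

*They imply the following condition, and are equivalent to it when $S$ is finite:*

4. *$\mathcal C$ is locally semiadditive.*

In particular, suppose only that $I+I$ exists and is preserved by every $X\otimes-$. Then $\mathcal C$ is semiadditive if and only if $I+I$ has a right dual and no hom-set is empty. This contains the theorem of [GS]; see the end of §3. The new point is that no initial object or zero morphism is assumed: the zeros are constructed from the dual. I claim no novelty for the pointed case, in view of [H, GS, Z].

**Theorem B.** *Let $\mathcal C$ be a stable ∞-category with colimits indexed by finite groupoids. The following are equivalent:*

1. *$\mathcal C$ is 1-semiadditive.*
2. *$T_{BC_p}$ has a left adjoint for every prime $p$.*

*If $\mathcal C$ is monoidal and every $X\otimes-$ preserves colimits indexed by finite groupoids, they are also equivalent to each of:*

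3. *$I[BC_p]$ has a right dual for every prime $p$.*
4. *$I[A]$ has a right dual for every finite groupoid $A$.*

As in [GS], no symmetry is needed, the hypotheses are one-sided, and the duality need not be related to the norm. The existence of the limits is part of the conclusion.

A special case is the analogue of Houston's theorem: a stable monoidal ∞-category with colimits over finite groupoids, in which every object has both duals, is 1-semiadditive.

Stability cannot be dropped. In abelian groups $I[BC_p]=\mathbb Z$ is dualisable, but the norm on $\mathbb Z$ is multiplication by $p$. Nor can finite groupoids be replaced by higher ones:

**Theorem C.** *For every prime $p$ there is a stable, $p$-local, presentably symmetric monoidal ∞-category $\mathcal D$ such that:*

1. *$\mathcal D$ is 1-semiadditive.*
2. *$I[A]$ is dualisable for every π-finite space $A$.*
3. *The limit and colimit functors over $K(\mathbb Z/p,2)$ are not equivalent, so $\mathcal D$ is not 2-semiadditive.*

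*In particular, the bootstrap conjecture is false at every prime.*

## 2. Duals and adjoints

**Lemma 1.** *Let $\mathcal C$ be a monoidal category or ∞-category in which $I[A]$ exists and is preserved by every $X\otimes-$.*

*(a) If $I[A]$ has a right dual, then $T_A$ has a left adjoint.*

*(b) If $I^A$ exists, is preserved by every $X\otimes-$, and is isomorphic to $I[A]$, then $I[A]$ has a right dual.*

*Proof.* (a) We have $T_A\simeq-\otimes I[A]$. If $D$ is a right dual of $I[A]$, then $-\otimes D$ is a left adjoint.

(b) The colimit cocone $(\iota_a\colon I\to I[A])_{a\in A}$ defines a map $I\to(I[A])^A\simeq I[A]\otimes I^A$. The induced map on mapping spaces sends $g\colon X\otimes I[A]\to Y$ to the map with components $g\circ(X\otimes\iota_a)$. It is therefore the composite equivalence
$$\operatorname{Map}(X\otimes I[A],Y)\simeq\operatorname{Map}(X,Y)^A\simeq\operatorname{Map}(X,Y\otimes I^A).$$
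So $I[A]$ is a right dual of $I^A\simeq I[A]$. ∎

## 3. Proof of Theorem A

Write $T=T_S$, with injections $\iota_s\colon X\to TX$. Let $[h_s]_s\colon TX\to Y$ denote the map with components $h_s$.

### (1) implies (2) and (4)

Let $L\dashv T$ have unit $\eta$. Define natural maps $\pi_t\colon LX\to X$ by $T(\pi_t)\eta_X=\iota_t$. This definition and the naturality of $\eta$ give
$$[f_s\pi_t]_s\,\eta_X=f_t\qquad(f_s\colon X\to Y),\tag{3.1}$$
$$[h_s]_s\,\eta_X\,u=[h_s\,Lu]_s\,\eta_Z\qquad(h_s\colon LX\to Y,\ u\colon Z\to X).\tag{3.2}$$

**Step 1: $(\pi_s\colon LX\to X)_s$ is a product cone.** We follow the pattern of the terminal object lemma of [GS]. For a family $f_s\colon Z\to X$, put
$$\langle f_s\rangle_s=[Lf_s]_s\,\eta_Z\colon Z\to LX.$$
Naturality of $\pi_t$ and (3.1) give $\pi_t\langle f_s\rangle_s=f_t$, and (3.2) gives $\langle f_s\rangle_s\,u=\langle f_su\rangle_s$. It suffices to prove that $e=\langle\pi_s\rangle_s$ is the identity of $LX$, since then every $u\colon Z\to LX$ equals $\langle\pi_su\rangle_s$.

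As $L$ preserves coproducts, $c=[L\iota_s]_s\colon TLX\to LTX$ is invertible. For every $t$,
$$c\,T(e)\,\iota_t=L(\iota_t)\,e=\langle\iota_t\pi_s\rangle_s=\langle T\pi_s\rangle_s\,\iota_t .$$
Hence $c\,T(e)=\langle T\pi_s\rangle_s$, and so
$$c\,T(e)\,\eta_X=\langle T(\pi_s)\eta_X\rangle_s=\langle\iota_s\rangle_s=c\,\eta_X .$$
Thus $T(e)\eta_X=\eta_X$, and $e=1$ by adjunction.

**Step 2: local zeros.** The right adjoint $T$ preserves products, so the maps $T\pi_t\colon TLY\to TY$ are jointly monic. Given $f,g\colon X\to Y$, use Step 1 to define $u_s\colon LX\to LY$ by
$$\pi_su_s=f\pi_s,\qquad \pi_tu_s=g\pi_t\quad(t\ne s).$$
Put $w=[\iota_su_s]_s\,\eta_X\colon X\to TLY$. By (3.1),
$$T(\pi_t)\,w=[\iota_s\pi_tu_s]_s\,\eta_X=\iota_tf$$
for every $t$. So $w$ does not depend on $g$.

Choose a function $\sigma\colon S\to S$ without fixed points, and put $\zeta_X=[\pi_{\sigma(s)}]_s\,\eta_X\colon X\to X$. Then
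$$[\pi_{\sigma(s)}]_s\,w=g\,\zeta_X .$$
Hence $g\zeta_X$ is the same for all $g\colon X\to Y$. Call this map $0$. Since $\zeta$ is natural, these maps are local zeros.

**Step 3: biproducts.** For a family $f_s\colon X\to Y$, put
$$\textstyle\sum_s f_s=[f_s\pi_s]_s\,\eta_X.$$
This operation commutes with postcomposition. It commutes with precomposition by (3.2) and naturality of $\pi_s$. If $f_s=0$ for all $s\ne t$, then $f_s\pi_s=f_s\pi_t$ for all $s$, so $\sum_sf_s=f_t$ by (3.1).

Let $(j_s\colon X_s\to P)_{s\in S}$ be any coproduct with all $\mathcal C(X_s,X_t)$ nonempty. The properties just proved give
$$\textstyle\rho_t\sum_sj_sf_s=f_t\quad\text{for }f_s\colon Z\to X_s,\qquad\quad \big(\sum_sj_s\rho_s\big)j_t=j_t .$$
The second equation says that $\sum_sj_s\rho_s=1_P$. So $(f_s)\mapsto\sum_sj_sf_s$ is inverse to $h\mapsto(\rho_sh)_s$, and $P$ is a biproduct. In particular, (2) holds.

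**Step 4: addition.** Put $\delta=[\iota_s\pi_s]_s\,\eta_X$, so that $\sum_sf_s=[f_s]_s\,\delta$. Single out two elements of $S$ and define $a+b=[a,b,0,\dots]\,\delta$. By Step 3 this operation has unit $0$ and is preserved by composition on both sides. Precomposing with the injections shows that
$$[a,b,0,\dots]+[a',b',0,\dots]=[a+a',b+b',0,\dots].$$
Precomposing this with $\delta$ gives $(a+b)+(a'+b')=(a+a')+(b+b')$. As in [GS], the Eckmann–Hilton argument shows that $+$ is associative and commutative. This proves (4).

### The remaining implications

If $S$ is finite and (4) holds, the computation in the second paragraph of Step 3, with ordinary finite sums, proves (2).

If (2) holds, there are natural bijections $\mathcal C(TX,Y)\cong\mathcal C(X,Y)^S\cong\mathcal C(X,TY)$, which give (1).

In the monoidal case, (3) implies (1) by Lemma 1(a). Now assume (2), and choose $s\neq t$. We have $\iota_s0_{I,I}=\iota_t0_{I,I}$. Apply $X\otimes-$ and put $z=X\otimes0_{I,I}$, to get $\iota_sz=\iota_tz\colon X\to X[S]$. Composing with $\rho_s$ gives $z=0$. Hence $X\otimes-$ carries the product cone $(\rho_s)$ on $I[S]$ to the product cone $(\rho_s)$ on $X[S]$. Lemma 1(b) gives (3). ∎

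**Recovering [GS].** Suppose an initial object $0$ exists and is preserved by every $X\otimes-$. A right dual $D$ of $0$ gives a map $I\to D\otimes0\cong0$, and hence maps $X\to X\otimes0\cong0\to Y$. So no hom-set is empty, and local semiadditivity is semiadditivity. Conversely, in a semiadditive category $0$ is terminal, and Lemma 1(b) with $A=\varnothing$ shows that it has a right dual.

Theorem A also applies when any one of the three hypotheses on $0$ in [GS] fails:

- The category of nonzero finite-dimensional vector spaces has no initial object.
- In the category of endofunctors of $\{0<1\}$, considered in [GS], the initial object is not preserved.
- In $(\{0<1\},\wedge)\times\mathbf{Vect}$, the initial object has no dual.

## 4. Proof of Theorem B

The main step is the following.

**Proposition 2.** *Let $\mathcal C$ be stable and presentable, and let $G=C_p$. If $T=T_{BG}$ preserves countable products, then $(-)^{hG}\colon\mathcal C^{BG}\to\mathcal C$ preserves colimits.*

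Such a $\mathcal C$ is tensored over spectra, and until §4.2 the symbol $\otimes$ refers to this action or to the smash product. Write $Y^{tG}$ for the cofibre of the norm. We use two standard facts about any finite group $G$: the induced objects $\mathbb S[G]\otimes X$ generate $\mathcal C^{BG}$ under colimits, and $(-)^{tG}$ vanishes on them.

### 4.1. Proof of Proposition 2

Let $V=\mathbb C$ be the standard representation of $G=C_p$, with unit circle $S(V)$. Let $F\in\mathrm{Sp}^{BG}$ be the dual of $\mathbb S[S(V)]$. Dualising $S(V)_+\to S^0\to S^V$ gives a cofibre sequence
$$\Sigma^{-1}F\xrightarrow{\ i\ }\mathbb S^{-V}\xrightarrow{\ a\ }\mathbb S\xrightarrow{\ f\ }F .\tag{4.1}$$
The circle has an invariant framing, so Atiyah duality gives $F\simeq\Sigma^{-1}\mathbb S[S(V)]$ equivariantly. As $G$ acts freely on $S(V)$, the object $F$ is built from finitely many shifts of $\mathbb S[G]$. In particular $F_{hG}$ is a finite spectrum.

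**Lemma 3.** *Under the hypotheses of Proposition 2, give $X\in\mathcal C$ the trivial action and put $N=X^{tG}$. Then $f_{hG}\otimes N\colon N[BG]\to F_{hG}\otimes N$ is null.*

*Proof.* Let $G_1,G_2$ be copies of $G$. For $W\in\mathcal C^{BG_1\times BG_2}$, consider the natural assembly map
$$\alpha_W\colon\ \Lambda(W):=(W^{tG_1})_{hG_2}\longrightarrow(W_{hG_2})^{tG_1}=:\Lambda'(W).$$
It is invertible in the following two cases.

*(i) $W$ is constant, with value $X$.* The map $\alpha_W$ is the cofibre of the corresponding assembly maps for $(-)_{hG_1}$ and $(-)^{hG_1}$. The first is invertible because colimits commute. The second is the comparison map $T(X^{BG})\to(TX)^{BG}$. Now $T$ is exact and preserves countable products, so it preserves limits of towers. Using a CW structure on $BG$ with finite skeleta, it follows that $T$ preserves limits over $BG$.

*(ii) $W$ is built by finitely many cofibre sequences from objects induced along $G_1\subset G_1\times G_2$.* For an induced object this holds because $(-)^{tG_1}$ preserves finite sums. The general case follows by exactness.

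Let $m,q\colon BG_1\times BG_2\to BG$ be multiplication and the second projection. Put $\varphi=f\otimes X\colon X\to F\otimes X$.

The restriction of $m^*(F\otimes X)$ to $G_1$ is $F\otimes X$, whose Tate construction vanishes. So $\Lambda(m^*(F\otimes X))=0$. By (i) and naturality of $\alpha$, the map $\Lambda'(m^*\varphi)$ is null.

The shear map $(\mathrm{pr}_1,m)$ is an automorphism of $BG_1\times BG_2$ over $BG_1$, and its composite with $q$ is $m$. The functor $(-)_{hG_2}$ is left Kan extension along $\mathrm{pr}_1$. Hence
$$(m^*Y)_{hG_2}\simeq(q^*Y)_{hG_2}\quad\text{in }\mathcal C^{BG_1},$$
naturally in $Y\in\mathcal C^{BG}$. So $\Lambda'(q^*\varphi)$ is null too.

The target $q^*(F\otimes X)$ of $q^*\varphi$ falls under (ii). Naturality of $\alpha$ now shows that $\Lambda(q^*\varphi)$ is null.

Finally, $G_1$ acts trivially on the arrow $q^*\varphi$, and exact functors commute naturally with tensoring by finite spectra. So $(q^*\varphi)^{tG_1}\simeq f\otimes N$ as $G_2$-equivariant maps. Thus $\Lambda(q^*\varphi)\simeq f_{hG}\otimes N$. ∎

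**Lemma 4.** *Let $R$ be an $\mathbb E_1$-ring spectrum such that $f_{hG}\otimes R$ is null as a map of right $R$-modules. Then $R[BG]\simeq\bigoplus_{n\ge0}\Sigma^nR$ as right $R$-modules.*

*Proof.* By (4.1), $i_{hG}\otimes R$ has a retraction and $a_{hG}\otimes R$ has a section.

Collapsing $S(V)$ to a point gives an equivariant map
$$\kappa\colon\Sigma^{-1}F\simeq\Sigma^{-2}\mathbb S[S(V)]\to\Sigma^{-2}\mathbb S,$$
with trivial action on the target. Equivariant maps into an object with trivial action are the same as maps out of the homotopy orbits. The retraction therefore gives an equivariant $R$-linear map
$$\theta\colon\mathbb S^{-V}\otimes R\to\Sigma^{-2}R\qquad\text{with}\qquad\theta\circ(i\otimes R)\simeq\kappa\otimes R .$$

To see that $\theta$ is invertible, forget the actions. A point of $S(V)$ gives a generator $b$ of $\pi_{-2}\Sigma^{-1}F=\mathbb Z$, and $\kappa b=1$. Since $\pi_{-2}\mathbb S=0$, the map $i$ is surjective on $\pi_{-2}$. So $ib\colon\Sigma^{-2}\mathbb S\to\mathbb S^{-V}$ is an equivalence, and hence so is $\theta$. Tensoring repeatedly with $\mathbb S^V$ gives equivariant $R$-linear equivalences
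$$\mathbb S^{jV}\otimes R\simeq\Sigma^{2j}R\qquad(j\ge0).\tag{4.2}$$

Put $P_j=(\mathbb S^{jV})_{hG}\otimes R$. The maps $a\otimes\mathbb S^{(j+1)V}\colon\mathbb S^{jV}\to\mathbb S^{(j+1)V}$ induce a sequence
$$R[BG]=P_0\to P_1\to P_2\to\cdots.$$
Its colimit is zero, because the maps $\mathbb S^{jV}\to\mathbb S^{(j+1)V}$ are null on underlying spectra. By (4.2), the map $P_j\to P_{j+1}$ is equivalent to $\Sigma^{2j+2}(a_{hG}\otimes R)$. So it has a section, and its fibre is
$$Q_j\simeq\Sigma^{2j}R[S(V)/G]\simeq\Sigma^{2j}R\oplus\Sigma^{2j+1}R .$$

Let $J_j$ be the fibre of $P_0\to P_j$. The cofibre sequence $J_j\to J_{j+1}\to Q_j$ splits, since its second map is a pullback of the split epimorphism $P_0\to P_j$. Therefore $P_0\simeq\operatorname{colim}_jJ_j\simeq\bigoplus_{j\ge0}Q_j$. ∎

**Lemma 5.** *Under the hypotheses of Proposition 2, if $N\in\mathcal C$ and $f_{hG}\otimes N$ is null, then $N=0$.*

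*Proof.* Let $R$ be the endomorphism ring spectrum of $N$, so that $N$ is a left $R$-module in $\mathcal C$. For a finite spectrum $E'$ we have $E'\otimes R\simeq\operatorname{map}(N,E'\otimes N)$. So for any spectrum $E$, the functor $-\otimes_RN$ induces an equivalence
$$\operatorname{map}_R(E\otimes R,E'\otimes R)\simeq\operatorname{map}(E\otimes N,E'\otimes N).$$
Since $F_{hG}$ is finite, $f_{hG}\otimes R$ is null. By Lemma 4, for left $R$-modules $Y$ in $\mathcal C$ there is a natural equivalence in $\mathcal C$
$$TY\simeq R[BG]\otimes_RY\simeq\textstyle\bigoplus_{n\ge0}\Sigma^nY .$$

Products of modules are computed in $\mathcal C$, so this functor of $Y$ preserves countable products. Apply it to the modules $\Sigma^{-k}N$ for $k\ge0$. We find that
$$\textstyle\bigoplus_n\prod_kN_{kn}\longrightarrow\prod_k\bigoplus_nN_{kn}\tag{4.3}$$
is invertible for the array $N_{kn}=\Sigma^{n-k}N$.

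We now use a countable form of Houston's argument [H]. The map (4.3) is natural in the array. The array with $N$ on the diagonal and $0$ elsewhere is a retract of $(\Sigma^{n-k}N)$, and for it (4.3) is the canonical map $\bigoplus_nN\to\prod_nN$. So this canonical map is invertible.

We finish with the Eilenberg swindle. Let $w$ be the composite
$$N\xrightarrow{\Delta}\textstyle\prod_nN\simeq\bigoplus_nN\xrightarrow{\nabla}N.$$
Splitting off the first summand gives $w=1+w$ in the group $\pi_0R$. Hence $1_N=0$. ∎

*Proof of Proposition 2.* By Lemmas 3 and 5, the norm is invertible on objects with trivial action. For $Y\in\mathcal C^{BG}$, give $X=Y^{hG}$ the trivial action and let $\varepsilon\colon X\to Y$ be the counit. Consider the natural composite
$$Y^{hG}=X\xrightarrow{\text{unit}}X^{hG}\xrightarrow{\mathrm{Nm}^{-1}}X_{hG}\xrightarrow{\varepsilon_{hG}}Y_{hG}.$$
By naturality of the norm and a triangle identity, it is a section of the norm of $Y$. So $(-)^{hG}$ is a retract of $(-)_{hG}$, and therefore preserves colimits. ∎

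### 4.2. Completion of the proof

**(2) implies (1) when $\mathcal C$ is presentable.** By Proposition 2, $(-)^{hC_p}$ preserves colimits for every $p$. A nontrivial $p$-group $P$ has a central subgroup $C_p$, and $Y^{hP}\simeq(Y^{hC_p})^{h(P/C_p)}$. By induction, $(-)^{hP}$ preserves colimits.

Let $G$ be any nontrivial finite group, and choose a Sylow subgroup $G_p$ for each prime $p$ dividing $|G|$. The composite $\mathbb S\to\mathbb S[G/G_p]\to\mathbb S$ of diagonal and fold maps in $\mathrm{Sp}^{BG}$ has degree $[G:G_p]$. Some integer combination of these composites has degree $1$ and is thus an equivalence. So $\mathbb S$ is an equivariant retract of $\bigoplus_p\mathbb S[G/G_p]$, and $(-)^{hG}$ is a retract of $\bigoplus_p(-)^{hG_p}$.

It follows that $(-)^{hG}$, and hence $(-)^{tG}$, preserves colimits. Since $(-)^{tG}$ vanishes on induced objects, it is zero.

**(2) implies (1) in general.** Enlarge the universe so that $\mathcal C$ is small. Let $\mathcal K$ consist of the finite simplicial sets and the finite groupoids. Let $\widehat{\mathcal C}$ be the presentable ∞-category of presheaves on $\mathcal C$ that send $\mathcal K$-colimits to limits. It is stable, because it can equally be described using presheaves of spectra.

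By [L1, Proposition 5.3.6.2], the Yoneda functor $y\colon\mathcal C\to\widehat{\mathcal C}$ is fully faithful and preserves $\mathcal K$-colimits. Moreover, for cocomplete targets, restriction along $y$ identifies colimit-preserving functors out of $\widehat{\mathcal C}$ with $\mathcal K$-colimit-preserving functors out of $\mathcal C$.

Both $T_{BC_p}$ and its left adjoint preserve $\mathcal K$-colimits. So these two functors, with their unit and counit, extend to an adjunction on $\widehat{\mathcal C}$. By uniqueness, the extension of $T_{BC_p}$ is the functor $T_{BC_p}$ of $\widehat{\mathcal C}$. The presentable case shows that $\widehat{\mathcal C}$ is 1-semiadditive.

For $Y\in\mathcal C^{BG}$, the limit $(yY)^{hG}\simeq y(Y_{hG})$ lies in the full subcategory $\mathcal C$. It is therefore a limit in $\mathcal C$, and the norm of $Y$ is invertible.

**The other implications.** If (1) holds, then $T_A\simeq(-)^A$ is a right adjoint for every finite groupoid $A$. This gives (2).

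In the monoidal case, (4) implies (3), and (3) implies (2) by Lemma 1(a). Finally, assume (1). A functor between 1-semiadditive ∞-categories that preserves colimits over finite groupoids also preserves limits over them [CSY1, §3.2]. So every $X\otimes-$ preserves $I^A$, and $I^A\simeq I[A]$. Lemma 1(b) gives (4). ∎

## 5. Proof of Theorem C

Fix $p$ and put $K=K(\mathbb Z/p,2)$. Let $\mathcal G$ be the $(2,1)$-category of finite groupoids whose automorphism groups are $p$-groups. For $B\in\mathcal G$, let $\mathrm{Cov}(B)=\operatorname{Fun}(B,\mathrm{Fin})^{\simeq}$ be the $\mathbb E_\infty$-monoid of finite covers of $B$ under disjoint union. Write $(-)^{\mathrm{gp}}$ for group completion, viewed as a spectrum.

We use two published theorems. Both appear in these forms in Yuan's paper [Y], in the proof of Proposition 3.1 and in §1.1 respectively.

* **The Segal conjecture** (Carlsson [Car], with the Barratt–Priddy–Quillen theorem). We have $\mathrm{Cov}(\mathrm{pt})^{\mathrm{gp}}\simeq\mathbb S$. For $B\in\mathcal G$, restriction to points gives an equivalence $(\mathrm{Cov}(B)^{\mathrm{gp}})^\wedge_p\to(\mathbb S^\wedge_p)^B$.
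* **Lee's theorem.** For a simply connected π-finite space $A$, the map $\mathbb S\to\mathbb S^A$ is an equivalence. Since $p$-completion preserves limits, $\mathbb S_p^\wedge\to(\mathbb S^\wedge_p)^K$ is an equivalence.

### 5.1. The category

Let $\mathrm{Span}$ be the ∞-category of spans in $\mathcal G$ (see [Har], [Y, §2]). It is semiadditive under disjoint union. It is symmetric monoidal under the product of groupoids, and every $B$ is self-dual through the span $\mathrm{pt}\leftarrow B\to B\times B$.

For a functor $E\colon\mathrm{Span}\to\mathrm{Sp}$ and a map $u\colon B\to B'$ in $\mathcal G$, write $u^*\colon E(B')\to E(B)$ and $u_\#\colon E(B)\to E(B')$ for the two induced maps.

Let $\mathcal D\subset\operatorname{Fun}(\mathrm{Span},\mathrm{Sp})$ be the full subcategory of those $E$ such that:

* **(a)** $E(\mathrm{pt})$ is $p$-local;
* **(b)** restriction to points gives an equivalence $E(B)\to E(\mathrm{pt})^B$ for all $B\in\mathcal G$;
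* **(c)** the diagonal $E(\mathrm{pt})\to E(\mathrm{pt})^K$ is an equivalence.

These conditions say that $E$ is local for a set of maps closed under shifts. So $\mathcal D$ is a stable, presentable localisation, with limits computed pointwise. By (b), every value $E(B)$ has the properties required of $E(\mathrm{pt})$ in (a) and (c). Hence $\mathcal D$ is $p$-local, and $E\simeq E^K$ for all $E\in\mathcal D$.

Also by (b), restriction to the points of $B$ gives an equivalence
$$E(B\times-)\simeq E^B,\tag{5.1}$$
natural in $E\in\mathcal D$ and in $B\in\mathcal G^{\mathrm{op}}$.

For Day convolution, $E(B\times-)$ is the internal hom from $\Sigma^\infty_+\operatorname{Map}(B,-)$ to $E$. These corepresentable functors generate under colimits and shifts. So by (5.1), the internal hom from any object into an object of $\mathcal D$ lies in $\mathcal D$. The localisation is therefore compatible with Day convolution, and $\mathcal D$ is presentably symmetric monoidal [L2, Proposition 2.2.1.9].

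**Proof of (1).** The endofunctor $B\times-$ of $\mathrm{Span}$ is self-adjoint, and hence so is precomposition with it. By (5.1), $(-)^B$ is a self-adjoint endofunctor of $\mathcal D$. So $T_B\simeq(-)^B$ has a left adjoint, in particular for $B=BC_p$. For a prime $\ell\ne p$ we have $T_{BC_\ell}\simeq\mathrm{id}$, since $\mathcal D$ is $p$-local. Theorem B now shows that $\mathcal D$ is 1-semiadditive.

**Proof of (2).** Call a space $A$ *acyclic* if $E\to E^A$ is invertible for all $E\in\mathcal D$. If $A\to A'$ has acyclic fibres, then $E^{A'}\simeq E^A$, and so $I[A]\simeq I[A']$. In particular, acyclic spaces are closed under extensions, and a connected space with acyclic loop space is acyclic.

The space $K$ is acyclic, as is $BC_\ell$ for $\ell\ne p$. Hence $K(\mathbb Z/\ell,n)$ is acyclic for all primes $\ell$ and all $n\ge2$. By Postnikov towers, every simply connected π-finite space is acyclic. So for any π-finite $A$ we have $I[A]\simeq I[\tau_{\le1}A]$, which is dualisable by (1) and Theorem B.

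### 5.2. A sphere on which $BC_p$ has cardinality zero

Put $H=BC_p$ and let $c\colon H\to\mathrm{pt}$. Yuan [Y] constructed transfers on $\mathbb S_p^\wedge$ for which $c_\#c^*$ is the identity. His transfer along $c$ sends a finite $C_p$-set to its set of orbits. We vary his construction by keeping only the free orbits.

**Lemma 6.** *There is $Z\in\mathcal D$ with $Z(\mathrm{pt})\simeq\mathbb S^\wedge_p$ such that $c_\#c^*=0$ on $\pi_0Z(\mathrm{pt})=\mathbb Z_p$.*

*Proof.* Let $M(B)=\operatorname{Map}_{\mathrm{Span}}(\mathrm{pt},B)$. This is the space of maps $u\colon U\to B$ with $U\in\mathcal G$. Disjoint union makes $M$ a functor from $\mathrm{Span}$ to $\mathbb E_\infty$-monoids. Spans act by pullback followed by postcomposition.

Let $M'(B)\subset M(B)$ be the union of components consisting of those $u$ for which $\operatorname{Aut}(x)\to\operatorname{Aut}(ux)$ has nontrivial kernel for every object $x$ of $U$. It contains the empty groupoid and is closed under disjoint union. Pullback leaves these kernels unchanged, and postcomposition can only enlarge them. So $M'$ is a subfunctor of $M$ on all of $\mathrm{Span}$. Define
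$$Z(B)=\operatorname{cofib}\big(M'(B)^{\mathrm{gp}}\to M(B)^{\mathrm{gp}}\big)^\wedge_p .$$

The faithful functors $U\to B$ are the finite covers of $B$. They form a submonoid $\mathrm{Cov}(B)\subset M(B)$ that is stable under pullback. On each component of $U$, a functor $u$ is either faithful or has nontrivial kernel at every object. So disjoint union is an equivalence of $\mathbb E_\infty$-monoids
$$\mathrm{Cov}(B)\times M'(B)\simeq M(B).$$

Hence the map $(\mathrm{Cov}(B)^{\mathrm{gp}})^\wedge_p\to Z(B)$ is an equivalence of functors on $\mathcal G^{\mathrm{op}}$. Conditions (a)–(c) involve only this restricted functor. Thus $Z(\mathrm{pt})\simeq\mathbb S^\wedge_p$ gives (a), the Segal conjecture gives (b), and Lee's theorem gives (c).

Finally, $c_\#c^*(1)$ is the class of $BC_p\to\mathrm{pt}$. This lies in $M'(\mathrm{pt})$, so the class is $0$. An additive endomorphism of $\mathbb Z_p$ that kills $1$ is zero. ∎

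### 5.3. Proof of (3)

Suppose that $\operatorname{colim}_K$ and $\lim_K$ are equivalent as functors $\mathcal D^K\to\mathcal D$. Identify $\Omega K$ with the group $H=BC_p$, with multiplication $m\colon H\times H\to H$. Objects of $\mathcal D^K$ are then objects with an $H$-action.

Give $Z$ the trivial action. Let $Z^H$ be the coinduced object, on which $H$ acts by translation, and let $d\colon Z\to Z^H$ be the equivariant diagonal.

The map $\lim_Kd$ is evaluation at the base point $Z^K\to Z$, which is invertible. By our supposition, $\operatorname{colim}_Kd$ is invertible too. So precomposition with $d$ is an equivalence on equivariant maps into objects with trivial action. In particular there is an equivariant map
$$r\colon Z^H\to Z\qquad\text{with}\qquad rd\simeq1_Z .$$

By (5.1), the underlying morphism of $\mathcal D$ gives homomorphisms $r_B\colon\pi_0Z(H\times B)\to\pi_0Z(B)$, natural in $B\in\mathrm{Span}$. They satisfy
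$$r_{\mathrm{pt}}\,c^*=1,\qquad r_H\,m^*=c^*\,r_{\mathrm{pt}},\qquad c_\#\,r_H=r_{\mathrm{pt}}\,(\mathrm{pr}_1)_\# .$$
The first equation is $rd\simeq1$. The second expresses equivariance: an action on $Y$ gives a map $Y\to Y^H$, natural in equivariant maps, which is $m^*$ for the translation action and $c^*$ for the trivial action. The third is naturality of $r$ with respect to $c_\#$.

The shear map $(\mathrm{pr}_1,m)\colon H\times H\to H\times H$ is an equivalence. It identifies the spans that define $(\mathrm{pr}_1)_\#\,m^*$ and $c^*c_\#$, so these maps are equal. Therefore, as maps $\pi_0Z(H)\to\pi_0Z(\mathrm{pt})$,
$$c_\#\,c^*\,r_{\mathrm{pt}}=c_\#\,r_H\,m^*=r_{\mathrm{pt}}\,(\mathrm{pr}_1)_\#\,m^*=r_{\mathrm{pt}}\,c^*\,c_\#=c_\# .$$

The left side is zero by Lemma 6. The right side is a surjection onto $\mathbb Z_p$, because $c$ has a section. This contradiction proves (3), and completes the proof of Theorem C. ∎
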